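\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ee}{\mathrm e}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The $\star$-ERRW with arbitrary initial weights]{The $\star$-Edge-Reinforced Random Walk\\ with arbitrary initial weights}
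\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bacallado, Sabot and Tarr\`es extended the ``magic formula'' of Coppersmith and Diaconis to the $\star$-Edge-Reinforced Random Walk, under a divergence condition on the initial weights. We remove this condition. For all weights we find the density of the limiting occupation measure, and the law of the walk given this limit. The density is the magic formula times a correction, which we compute as an everywhere convergent series. If the condition fails at one pair of dual vertices, or at pairs no two of which are joined by two disjoint paths, the correction has a closed form in Gauss hypergeometric functions. In general we prove that no formula of hypergeometric type exists. We also determine, on every finite strongly connected graph, exactly which weights make the walk a mixture of Markov chains.
\end{abstract}
\maketitle

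\section{Introduction}
\subsection{$\star$-directed graphs}
Let $\cG=(V,E)$ be a finite, strongly connected directed graph with at least one edge. Loops are allowed, and all paths are directed. We assume that $V$ carries an involution $i\mapsto i^*$ for which $e^*:=(j^*,i^*)$ is an edge whenever $e=(i,j)$ is. Each path $(\sigma_0,\dots,\sigma_n)$ then has a mirror image $(\sigma_n^*,\dots,\sigma_0^*)$.

A vertex or an edge is \emph{self-dual} if it is fixed by $*$. Let $V_0$ be the set of self-dual vertices. We put $[i]=\{i,i^*\}$, and call this set a \emph{pair} when $i\notin V_0$. Let $V_1$ contain one vertex of each pair, let $\tilde V=V_0\cup V_1$, and let $\tilde E$ contain one edge of each set $\{e,e^*\}$.

Let $\cH=\{x\in\R^E: x_e=x_{e^*}\text{ for all }e\}$. For $x\in\cH$ we write $x_i=\sum_jx_{i,j}$. The divergence of $x$, outflow minus inflow, is then $\dive(x)(i)=x_i-x_{i^*}$. Elements of $\cH$ with positive coordinates are called \emph{weights}. They define transition probabilities $p^x_{i,j}=x_{i,j}/x_i$. The Markov chains obtained from weights of zero divergence are called Yaglom reversible.

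\subsection{The $\star$-Edge-Reinforced Random Walk ($\star$-ERRW)}
Fix weights $\al$ and $i_0\in V$. For a path $(X_n)$, let $N_e(n)$ count the crossings of $e$ during the first $n$ steps, and let
\[
\al_e(n)=\al_e+N_e(n)+N_{e^*}(n).
\]
The law $\PP^\al_{i_0}$ of the $\star$-ERRW is defined by $X_0=i_0$ and
\[
\PP^\al_{i_0}(X_{n+1}=j\mid X_0,\dots,X_n)=p^{\al(n)}_{X_n,j}.
\]
If $*$ is the identity, this is the edge-reinforced random walk of Coppersmith and Diaconis. That walk is a mixture of reversible Markov chains, and its mixing law is given by the magic formula \cite{CD,KR}. On de Bruijn graphs, with word reversal as the involution, one gets the walks of Bacallado \cite{B}. Both give conjugate priors for reversible chains \cite{DR,B}.

The general model is due to Bacallado, Sabot and Tarr\`es \cite{BST}. They assume that
\begin{equation}\label{div}
\dive(\al)=\delta_{i_0^*}-\delta_{i_0}.
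\end{equation}
The walk is then partially exchangeable \cite{DF}: the probability of a path from $i_0$ depends only on its crossing numbers. The main theorem of \cite{BST} computes the law of $Y=\lim N(n)/n$ and shows that, given $Y$, the walk is the Markov chain with kernel $p^Y$.

Condition \eqref{div} confines $\al$ to an affine subspace of codimension $|V_1|$. For instance, it fails for constant weights on a de Bruijn graph, unless $i_0$ is a palindrome. In this paper we treat all weights. Theorem~\ref{main} gives the joint law of $Y$ and the walk. It contains one new factor, which is evaluated in Theorem~\ref{eval}. Theorem~\ref{nogo} shows that this factor has no closed form of the classical kind in general. Theorem~\ref{exch} gives the necessary and sufficient condition for partial exchangeability.

\subsection{Relation with the $\star$-Vertex-Reinforced Jump Process}
The closest work which does not assume \eqref{div} is that of Sabot and Tarr\`es \cite{ST1}, continued in \cite{ST2}. It concerns the $\star$-Vertex-Reinforced Jump Process, of which the $\star$-ERRW is a mixture. They prove that the centred local times of that process converge, and Proposition~\ref{conv} below could be derived from this. For almost every choice of conductances, they also represent the process as a mixture of Markov jump processes conditioned on the limit of an antisymmetric functional of the path. Their limit law contains the density of this functional, which is not computed. The logarithm of our product $\Lambda$ is a discrete relative of their functional. For other non-exchangeable reinforced walks, changes of measure at finite times are used in \cite{CT}.

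Our proofs use none of these results. From \cite{BST} we borrow the plan of applying Laplace's method to the magic formula with updated weights, and the passage from an edge determinant to a vertex determinant. Shifting the weights by a flow, as in the proof of Proposition~\ref{conv}, is a device known from Dirichlet environments \cite{S}.

\section{Statement of the results}
\subsection{Defect, path probabilities and limiting manifold}\label{s:prelim}
To $(i_0,\al)$ we attach three functions on $V$:
\begin{equation}\label{asd}
a_i=\al_i+\delta_{i_0}(i)+\one_{i\in V_0},\qquad s_i=\frac{a_i+a_{i^*}}2,\qquad d_i=\frac{a_i-a_{i^*}}2 .
\end{equation}
Note that $s_i>|d_i|$. We call $d$ the \emph{defect}. Since $2d=\dive(\al)-\delta_{i_0^*}+\delta_{i_0}$, condition \eqref{div} says that $d=0$.

For a vertex or an edge $x$, let $\kappa_x=\frac12$ if $x$ is self-dual and $\kappa_x=1$ otherwise. Let $\Gamma_x(t)=\kappa_x^{-\kappa_xt}\,\Gamma(\kappa_xt)$, so that $\Gamma_x(t+1/\kappa_x)=t\,\Gamma_x(t)$. Set
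\[
\gamma(i_0,\al)=\al_{i_0}\frac{\prod_{e\in\tilde E}\Gamma_e(\al_e)}{\prod_{i\in\tilde V}\Gamma_i(s_i)},
\qquad
\Lambda_n=\prod_{k=1}^n\Big(1-\frac{d_{X_k}}{\al_{X_k}(k)}\Big).
\]
We view $\al(n)$ and $\Lambda_n$ as functions of the path, whatever its law.

\begin{proposition}\label{path}
For every path $\sigma=(i_0,\sigma_1,\dots,\sigma_n)$, with $\Lambda_n$ and $\al(n)$ evaluated on $\sigma$,
\[
\PP^\al_{i_0}\big((X_0,\dots,X_n)=\sigma\big)=\Lambda_n\,\frac{\gamma(\sigma_n,\al(n))}{\gamma(i_0,\al)}.
\]
\end{proposition}

Let $\cL=\{x\in\cH:\dive(x)=0\}$ and
\[
\cL_0=\Big\{x\in\cL:\sum_{e\in E}x_e=0\Big\},\qquad
\cL_1=\Big\{y\in\cL\cap(0,\infty)^E:\sum_{e\in E}y_e=1\Big\}.
\]

\begin{proposition}\label{conv}
For all $i_0$ and $\al$, almost surely, $N(n)/n$ and $\al(n)/2n$ converge to the same limit $Y$, and $Y\in\cL_1$.
\end{proposition}

For $y\in\cL_1$, let $\bP^y_x$ be the law of the Markov chain with kernel $p^y$ started at $x$. Its invariant probability is $(y_i)_{i\in V}$.

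\begin{proposition}\label{prod}
For every $y\in\cL_1$, the limit $\Lambda=\lim_n\Lambda_n$ exists in $(0,\infty)$, $\bP^y_{i_0}$-a.s. Moreover, $\bE^y_{i_0}[\sup_n\Lambda_n^2]$ is locally bounded in $(y,\al)$, and
\[
H^\al_{i_0}(y):=\bE^y_{i_0}[\Lambda]
\]
is a positive continuous function of $(y,\al)$.
\end{proposition}

\subsection{The magic formula for arbitrary weights}
The linear map
\[
T:\cH\to\R^{V_1}\times\R,\qquad Tx=\Big((x_i-x_{i^*})_{i\in V_1},\ \sum_{e\in E}x_e\Big)
\]
is onto. Indeed, suppose that $\sum_i(h_i+c)x_i=0$ on $\cH$, where $h_{i^*}=-h_i$. Taking $x=\one_{(i,j)}+\one_{(j^*,i^*)}$ gives $h_j-h_i=2c$ on every edge. Summing along a cycle gives $c=0$. So $h$ is constant, and therefore zero.

\begin{definition}
The reference measure $dy$ on the fibres of $T$, and in particular on $\cL_0$ and $\cL_1$, is Lebesgue measure normalised by $\prod_{e\in\tilde E}dx_e=dy\,d(Tx)$.
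\end{definition}

For $y\in\cL_1$, let $D(y)$ be the sum of $\prod_{e\in\mathcal T}y_e$ over the spanning trees $\mathcal T$ oriented towards a fixed root. As $\dive(y)=0$, every root gives the same value. For $\phi\in\cH$ and weights $x$, let $\eta_\phi(x)=\prod_{e\in E}(p^x_e)^{\phi_e/2}$. Define
\[
\rho(y)=\frac{\sqrt{D(y)}}{\prod_{e\in\tilde E}y_e\prod_{i\in V_0}\sqrt{y_i}},\qquad
\zeta^\al_{i_0}(y)=\frac{(8\pi)^{(1-|V_0|)/2}}{\gamma(i_0,\al)}\,\sqrt{y_{i_0}}\;\eta_\al(y)\,\rho(y).
\]

\begin{theorem}\label{main}
Let $i_0\in V$, and let $\al$ be arbitrary weights.

{\bf(i)} The law of $Y$ is $\zeta^\al_{i_0}(y)\,H^\al_{i_0}(y)\,dy$ on $\cL_1$.

{\bf(ii)} Given $Y=y$, the law of the walk has density $\Lambda/H^\al_{i_0}(y)$ with respect to the Yaglom reversible chain $\bP^y_{i_0}$. That is, for every event $A$ of the infinite path,
\[
\PP^\al_{i_0}(A,\ Y\in dy)=\zeta^\al_{i_0}(y)\,\bE^y_{i_0}[\Lambda\one_A]\,dy .
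\]
\end{theorem}

\begin{remark}
If $d=0$, then $\Lambda=H^\al_{i_0}=1$ and we recover \cite[Theorem 1]{BST}, with the constant computed for our normalisations. The functions $\Gamma_e$ account for self-dual edges, whose weight grows by $2$ at each crossing. Theorem~\ref{main} also shows that, for fixed $i_0$, all the laws $\PP^\al_{i_0}$ are mutually absolutely continuous.
\end{remark}

\subsection{Evaluation of the correction}
For $i\notin V_0$ let $\chi_i=\delta_i-\delta_{i^*}$. Let $\eps^i_0,\eps^i_1,\dots\in\{\pm1\}$ be the values of $\chi_i$ at the successive visits to $[i]$ at times $n\ge1$. Let
\[
q_i=\bP^y_i(\eps^i_0=-1)\in(0,1],
\]
which is a rational function of $y$. With ${}_2F_1$ denoting Gauss's function, set for $s>|d|$ and $q\in(0,1]$
\[
\Phi(s,d,q)=\frac{\Gamma(s+d)\,\Gamma(s+1-d)}{\Gamma(s)\,\Gamma(s+1)}\;{}_2F_1\Big(d,1-d;\,s+1;\,1-\frac1{2q}\Big).
\]
We say that distinct $i,j\in V_1$ are \emph{linked} if there are two vertex-disjoint paths from $[i]$ to $[j]$. Taking mirror images shows that this relation is symmetric.

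\begin{theorem}\label{eval}
{\bf(i)} Given $i_1,\dots,i_r\in V$ and $t\in(0,1)^r$, let $\tau_l$ be the diagonal matrix with entries $\tau_l(x)=\prod_{k\ge l:\,x\in[i_k]}t_k$, and let $G_l=(\Id-p^y\tau_l)^{-1}-\Id$. For all $\al$ and $y$,
\[
H^\al_{i_0}(y)=1+\sum_{r\ge1}(-1)^rH_r,\qquad
H_r=\lim_{u\uparrow1}\int_{(0,u)^r}\sum_{i_1,\dots,i_r\in V}\ \prod_{l=1}^r d_{i_l}\,t_l^{a_{i_l}-2}\,G_l(i_{l-1},i_l)\,dt .
\]
The limits exist, and $|H_r|\le(c/r)^{r/2}$ with $c$ locally bounded in $(y,\al)$.

{\bf(ii)} Let $U\subseteq V_1$ contain no two linked vertices, and suppose that $d=0$ on $V_1\setminus U$. Then
\[
H^\al_{i_0}(y)=\sum_{\eps\in\{\pm1\}^U}\bP^y_{i_0}\big(\eps^i_0=\eps_i\text{ for all }i\in U\big)\prod_{i\in U}\Phi(s_i,\eps_id_i,q_i).
\]
\end{theorem}

\begin{remark}
The probabilities in (ii) are absorption probabilities of a finite chain, so they are rational in $y$. As an example, let $\dive(\al)=0$ and $i_0\in V_1$. This covers constant weights on de Bruijn graphs. By (ii) and \eqref{contig} below,
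\[
H^\al_{i_0}(y)=\frac{\Gamma(\al_{i_0})\,\Gamma(\al_{i_0}+1)}{\Gamma(\al_{i_0}+\frac12)^2}\;{}_2F_1\Big(\frac12,\frac12;\,\al_{i_0}+\frac12;\,1-\frac1{2q_{i_0}}\Big).
\]
\end{remark}

One would like a closed formula for all weights. Products of Gamma functions, hypergeometric functions and, more generally, Euler integrals have a common feature: under integer shifts of their parameters they satisfy linear recurrences with polynomial coefficients (see \cite[Section 4]{MMT}). We show that the density of $Y$ lacks this feature.

Fix $i_0$ and $U\subseteq V_1$. Let $\cW_U$ be the set of weights with $d=0$ on $V_1\setminus U$. For a closed path $\sigma$, let $v^\sigma_e$ be its number of crossings of $e$ plus its number of crossings of $e^*$, so that $v^\sigma\in\cL$. A \emph{contiguity relation at $y$ along $\sigma$} is an identity
\[
\sum_{k=0}^rR_k(\al)\,\zeta^{\al+kv^\sigma}_{i_0}(y)\,H^{\al+kv^\sigma}_{i_0}(y)=0\qquad\text{for all }\al\in\cW_U,
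\]
where the $R_k$ are polynomials in $\al$, not all zero on $\cW_U$. They may depend on $y$ in any way.

\begin{theorem}\label{nogo}
{\bf(i)} If $U$ contains no two linked vertices, there is a contiguity relation with $r\le2^{|U|}$ at every $y$ and along every closed path.

{\bf(ii)} Suppose that $U$ contains linked vertices $i,j$ such that $y_i/y_j$ is not constant on $\cL_1$. Then, for almost every $y$, there is no contiguity relation at $y$ along any closed path of positive length through $i$.
\end{theorem}

\begin{remark}
Case (ii) already occurs for the de Bruijn graph of two-letter words on $\{1,2,3\}$. Take $i=12$ and $j=23$. The paths $12\to23$ and $21\to13\to32$ are disjoint, and the cycle $12\to21\to12$ meets $[i]$ but not $[j]$. Theorem~\ref{nogo} does not decide the degenerate case where $U$ has linked vertices and $y_i/y_j$ is constant for all linked $i,j\in U$. Theorems~\ref{main} and \ref{eval}(i) still apply there.
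\end{remark}

\subsection{Partial exchangeability}
Write $i\sim j$ if $i$ and $j$ lie on exactly the same simple cycles, or equivalently if every closed path visits them equally often. We call the equivalence classes \emph{series classes}.

\begin{theorem}\label{exch}
The following are equivalent:
\begin{itemize}
\item[(a)] $\PP^\al_{i_0}$ is partially exchangeable;
\item[(b)] $\PP^\al_{i_0}$ is a mixture of Markov chains;
\item[(c)] $\sum_{i\in\cC}d_i=0$ for every series class $\cC$.
\end{itemize}
In that case $H^\al_{i_0}$ is constant, and given $Y$ the walk has law $\bP^Y_{i_0}$.
\end{theorem}

Thus \eqref{div} is necessary when the series classes are singletons, but not in general. On the de Bruijn graph of two-letter words on $\{1,2\}$ we have $12\sim21$, and all weights satisfy (c).

\section{Proof of the results of Section \ref{s:prelim}}
We write $c,c'$ for positive constants which may change from line to line. Let $m_i(n)$ be the number of times $1\le k\le n$ with $X_k\in[i]$.

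\begin{proof}[Proof of Proposition \ref{path}]
Let $a(n),s(n),d(n)$ be attached to $(X_n,\al(n))$ by \eqref{asd}. A step from $i$ to $j$ adds $\delta_i+\delta_{j^*}$ to $(\al_k)_{k\in V}$, and replaces the term $\delta_i$ in \eqref{asd} by $\delta_j$. So it adds $\delta_j+\delta_{j^*}$ to $a$. Hence
\begin{equation}\label{update}
d(n)=d,\qquad s(n)=s(n-1)+\delta_{X_n}+\delta_{X_n^*},\qquad \al_{X_n}(n)=a_{X_n}(n-1).
\end{equation}
If this step changes the weights from $\al$ to $\al'$, the functional equation of $\Gamma_x$ gives
\[
\frac{\gamma(j,\al')}{\gamma(i,\al)}=\frac{\al'_j}{\al_i}\,\frac{\al_{i,j}}{s_j}=p^\al_{i,j}\Big(1-\frac{d_j}{\al'_j}\Big)^{-1}.
\]
Multiply these identities along $\sigma$.
\end{proof}

By \eqref{update}, $\dive(\al(n))$ is bounded, and
\begin{equation}\label{Lam}
\Lambda_n=\prod_{i\in V_1}\ \prod_{0\le m<m_i(n)}\Big(1+\frac{\eps^i_md_i}{s_i+m}\Big)^{-1}.
\end{equation}
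We shall also use the identity, valid for $\eps=\pm1$,
\begin{equation}\label{split}
\log\Big(1+\frac{\eps d}{s+m}\Big)=\frac12\log\Big(1-\frac{d^2}{(s+m)^2}\Big)+\eps\artanh\frac d{s+m}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{conv}]
Let $\phi\in\cL$ be such that $\al+\phi$ is positive. The likelihood ratio $M_n$ of $\PP^{\al+\phi}_{i_0}$ with respect to $\PP^\al_{i_0}$ on the first $n$ steps is a positive martingale, so it converges a.s.

Passing from $\al$ to $\al+\phi$ keeps $d$ and replaces $s_i$ by $s_i+\phi_i$. The $m$-th factor of a pair in \eqref{Lam} is thus multiplied by a positive number $1+O((m+1)^{-2})$. Moreover $\Gamma_x(t+b)/\Gamma_x(t)\sim t^{\kappa_xb}$ as $t\to\infty$, and the numbers $s_i(n),\al_i(n),\al_{i^*}(n)$ are bounded away from zero and have bounded differences. Proposition~\ref{path} therefore gives
\[
M_n=B_n\,\eta_\phi(\al(n)),
\]
where $B_n$ stays between two positive constants, and converges if all the $\al_e(n)$ tend to infinity.

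By strong connectivity we may choose $\phi$ with all coordinates negative. Then $\eta_\phi(\al(n))$ is a.s.\ bounded and each of its factors is at least $1$. So $\inf_np_e^{\al(n)}>0$ for every $e$. For an edge $(i,j)$,
\[
\al_j(n)\ge c\,\al_{j^*}(n)\ge c\,\al_{j^*,i^*}(n)=c\,p^{\al(n)}_{i,j}\al_i(n).
\]
Hence the ratios of the $\al_e(n)$ are a.s.\ bounded. Their sum is $2n+O(1)$, so all limit points of $\al(n)/2n$ lie in $\cL_1$.

It follows that $\eta_\phi(\al(n))$ converges a.s.\ for each $\phi$ in a basis of $\cL$ made of small vectors. Since $\log\eta_\phi$ is linear in $\phi$, two limit points $y,y'$ satisfy $\eta_\phi(y)=\eta_\phi(y')$ for all $\phi\in\cL$. For $\phi=y$ this reads
\[
\sum_{i}y_i\,\mathrm{KL}\big(p^y_{i,\cdot}\,\big|\,p^{y'}_{i,\cdot}\big)=0,
\]
where KL is relative entropy. Thus $p^y=p^{y'}$, and $y=y'$ by uniqueness of the invariant probability. So $\al(n)/2n$ converges to some $Y\in\cL_1$.

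Finally, $N_{i,j}(n)-\sum_{k<n}\one_{X_k=i}\,p^{\al(k)}_{i,j}$ is a martingale with bounded increments, so it is $o(n)$. A limit point $x$ of $N(n)/n$ is therefore a divergence-free flow of mass one with $x_{i,j}=p^Y_{i,j}\sum_kx_{i,k}$. This forces $x=Y$.
\end{proof}

Under $\bP^y_{i_0}$, the sequence $(\eps^i_m)_m$ is an irreducible Markov chain on $\{\pm1\}$. Its invariant law is uniform because $y_i=y_{i^*}$. So it changes sign with probability $q_i$ from either state.

\begin{lemma}\label{mom}
Let $b=(b_m)$ be a real sequence tending to $0$ such that
$\|b\|^2:=\sum b_m^2+(\sum|b_{m+1}-b_m|)^2$ is finite. Then $\sum b_m\eps^i_m$ converges $\bP^y_{i_0}$-a.s. With a universal constant $c$, the variable $Z=\sup_M|\sum_{m<M}b_m\eps_m^i|$ satisfies
\[
\bE^y_{i_0}[Z^2]\le c\|b\|^2/q_i^2,\qquad \bE^y_{i_0}[\ee^Z]\le c\exp(c\|b\|^2/q_i^2).
\]
\end{lemma}
\begin{proof}
The variables $\xi_{m+1}=\eps^i_{m+1}-(1-2q_i)\eps^i_m$ are martingale differences bounded by $2$, and $2q_i\eps^i_m=\xi_{m+1}+\eps^i_m-\eps^i_{m+1}$. By summation by parts, $\sum b_m(\eps^i_m-\eps^i_{m+1})$ converges and its partial sums are bounded by $3\|b\|$. The martingale $\sum b_m\xi_{m+1}$ converges. By Azuma's maximal inequality, its modulus ever exceeds $x$ with probability at most $2\exp(-x^2/(8\|b\|^2))$. Both bounds follow.
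\end{proof}

\begin{proof}[Proof of Proposition \ref{prod}]
The first term of \eqref{split} is summable in $m$, and Lemma~\ref{mom} applies to every multiple of the second. With H\"older's inequality over the pairs, this proves the first two assertions.

Let $\Lambda^{[M]}$ be the product \eqref{Lam} with each $m_i(n)$ replaced by $M$. Its expectation is continuous in $(y,\al)$, and its second moment obeys the same bound. By Lemma~\ref{mom}, $\log\Lambda^{[M]}\to\log\Lambda$ in $L^2$, locally uniformly in $(y,\al)$. Since
\[
|\Lambda-\Lambda^{[M]}|\le(\Lambda+\Lambda^{[M]})\,|\log\Lambda-\log\Lambda^{[M]}|,
\]
the expectations converge locally uniformly.
\end{proof}

\section{Proof of Theorem \ref{main}}
The function $\zeta^\al_{i_0}$ need not be a probability density. The next proposition, proved in Section~\ref{s:laplace}, says that for large weights it still has mass close to one near its peak.

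\begin{proposition}\label{laplace}
Let $n\to\infty$ along a sequence of integers. Let $i_n\in V$, and let $\al^n$ be weights such that $\dive(\al^n)$ is bounded and $\al^n/2n\to y\in\cL_1$. Then, for every continuous $\varphi$ with compact support in $\cL_1$,
\[
\int_{\cL_1}\varphi(x)\,\zeta^{\al^n}_{i_n}(x)\,dx\longrightarrow\varphi(y).
\]
\end{proposition}

Let $y\in\cL_1$. If a step from $i$ to $j$ changes $\al$ into $\al'$, then
\[
\frac{\sqrt{y_j}\,\eta_{\al'}(y)}{\sqrt{y_i}\,\eta_\al(y)}=\sqrt{\frac{y_j}{y_i}\,p^y_{i,j}\,p^y_{j^*,i^*}}=p^y_{i,j}.
\]
With Proposition~\ref{path} we get, for each path $\sigma$ of length $n$ from $i_0$,
\begin{equation}\label{key}
\zeta^\al_{i_0}(y)\,\bP^y_{i_0}(\sigma)\,\Lambda_n=\PP^\al_{i_0}(\sigma)\,\zeta^{\al(n)}_{\sigma_n}(y).
\end{equation}

Fix $\varphi$ as in Proposition~\ref{laplace}, and $b>0$ such that $\min_ey_e>b$ on its support. Put
\[
\Psi_n=\int\varphi(y)\,\zeta^{\al(n)}_{X_n}(y)\,dy,\qquad K_n=\{\min_e\al_e(n)\ge bn\}.
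\]
Let $A$ depend only on the first $k$ steps. For $n\ge k$, summing \eqref{key} over the paths in $A\cap K_n$ gives
\begin{equation}\label{key2}
\int\varphi(y)\,\zeta^\al_{i_0}(y)\,\bE^y_{i_0}[\Lambda_n\one_{A\cap K_n}]\,dy=\EE^\al_{i_0}[\Psi_n\one_{A\cap K_n}].
\end{equation}

For $y$ in the support of $\varphi$, the ergodic theorem gives $\one_{K_n}\to1$, $\bP^y_{i_0}$-a.s. By Proposition~\ref{prod} and dominated convergence, the left side of \eqref{key2} tends to $\int\varphi\,\zeta^\al_{i_0}\,\bE^y_{i_0}[\Lambda\one_A]\,dy$.

On the right, $\Psi_n\one_{K_n}$ is bounded by a deterministic constant. Otherwise there would be paths in $K_n$, with $n\to\infty$, on which $|\Psi_n|\to\infty$. Along a subsequence $\al(n)/2n$ would converge in $\cL_1$, contradicting Proposition~\ref{laplace}. Next, $\Psi_n\to\varphi(Y)$ a.s.\ by Propositions~\ref{conv} and \ref{laplace}, and $\one_{K_n}\to1$ on $\{\varphi(Y)\ne0\}$. So the right side of \eqref{key2} tends to $\EE^\al_{i_0}[\varphi(Y)\one_A]$.

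A monotone class argument now gives (ii), and (i) is the case where $A$ is the whole space.\qed

\section{The Gaussian integral: proof of Proposition \ref{laplace}}\label{s:laplace}
For $y\in\cL_1$ and $z\in\cL_0$, let
\[
Q(z)=\sum_{(i,j)\in E}y_{i,j}\Big(\frac{z_{i,j}}{y_{i,j}}-\frac{z_i}{y_i}\Big)^2=\sum_{e\in E}\frac{z_e^2}{y_e}-\sum_{i\in V}\frac{z_i^2}{y_i}.
\]
If $Q(z)=0$, then $z_{i,j}=z_ip^y_{i,j}$ and $(z_i)$ is invariant for $p^y$. So $z$ is a multiple of $y$, and $z=0$. Thus $Q$ is positive definite on $\cL_0$.

\begin{lemma}\label{gauss}
We have
\[
I(y):=\int_{\cL_0}\ee^{-Q(z)/2}dz=\frac{2^{|V_0|/2-1}}{\pi^{(|V_1|+1)/2}\sqrt{D(y)}}\prod_{e\in\tilde E}\sqrt{\frac{\pi y_e}{\kappa_e}}\ \prod_{i\in\tilde V}\sqrt{y_i}.
\]
\end{lemma}
\begin{proof}
We impose the constraints by a penalty. For $z\in\cH$ let
\[
Q_t(z)=\sum_{e\in E}\frac{z_e^2}{y_e}-\sum_{i\in V}\frac{(z_i+z_{i^*})^2}{4y_i}+t\sum_{i\in V}\frac{(z_i-z_{i^*})^2}{4y_i}+t\Big(\sum_{i\in V}z_i\Big)^2 .
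\]
Use coordinates on $\cH$ consisting of a projection $z'$ on $\cL_0$ and of $((u_i),u)=\sqrt t\,Tz$. In these coordinates $Q_t$ tends, as $t\to\infty$, to the positive definite form $Q(z')+\sum_{V_1}u_i^2/(2y_i)+u^2$. Hence
\begin{equation}\label{g1}
\int_\cH\ee^{-Q_t/2}\prod_{e\in\tilde E}dz_e\sim I(y)\sqrt{\frac{2\pi}t}\prod_{i\in V_1}\sqrt{\frac{4\pi y_i}t}.
\end{equation}

We now compute the same integral on the vertices. Let $p=p^y$ and $D_V=\mathrm{diag}(y_i)$. On $\R^V$ define $Jf(i)=f(i^*)$, $J_\pm=\frac12(\Id\pm J)$ and $\Pi f=(\sum_iy_if(i))\one$. Let $Z$ be the Gaussian vector in $\cH$ with density proportional to $\exp(-\frac12\sum_Ez_e^2/y_e)$. Then $\mathrm{Cov}(Z_e,Z_f)=\frac12y_e(\one_{f=e}+\one_{f=e^*})$, so $(Z_i)_{i\in V}$ has covariance matrix $\frac12D_V(\Id+pJ)$. The vertex terms of $Q_t$ have matrix $(-J_++tJ_-+t\Pi)D_V^{-1}$. So for large $t$ the left side of \eqref{g1} equals
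\begin{equation}\label{g2}
(\det A_t)^{-1/2}\prod_{e\in\tilde E}\sqrt{\frac{\pi y_e}{\kappa_e}},\qquad A_t=\Id+\tfrac12(\Id+pJ)(-J_++tJ_-+t\Pi).
\end{equation}

Let $B=\frac12(\Id-p)+\Pi$. The operator $A_t$ agrees with $tB$ on the constants, with $B$ on $\ker J_-\cap\ker\Pi$, and with $\Id+tB$ on $\ker J_+$. Therefore $\det A_t\sim t^{|V_1|+1}\det B$. The product of the nonzero eigenvalues of $\Id-p$ is the sum of its principal minors of order $|V|-1$. By the matrix-tree theorem,
\[
\det B=2^{1-|V|}\sum_{j\in V}\frac{D(y)}{\prod_{i\ne j}y_i}=2^{1-|V|}\frac{D(y)}{\prod_{i\in V}y_i}.
\]
Comparing \eqref{g1} and \eqref{g2} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{laplace}]
Write $\al=\al^n$, and let $a,s$ be attached to $(i_n,\al)$. Let $\nu=\dim\cL_0=|\tilde E|-|V_1|-1$. Stirling's formula reads $\Gamma_x(t)\sim\sqrt{2\pi/(\kappa_xt)}\,(t/\ee)^{\kappa_xt}$. Since the defect is bounded,
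\begin{align*}
\Gamma_i(s_i)&\sim\sqrt{4\pi}\,(\al_i/\ee)^{\al_i/2}\al_i^{\delta_{i_n}(i)/2}&&(i\in V_0),\\
\Gamma_i(s_i)\sim\sqrt{\Gamma(a_i)\Gamma(a_{i^*})}&\sim\sqrt{2\pi/\al_i}\,\prod_{k\in[i]}(\al_k/\ee)^{\al_k/2}\al_k^{\delta_{i_n}(k)/2}&&(i\in V_1).
\end{align*}
Using $\al\sim2ny$ and then Lemma~\ref{gauss}, we find
\begin{align}
\frac{n^{\nu/2}\gamma(i_n,\al)}{\eta_\al(\al)}&\sim\frac{\sqrt{2y_{i_n}}}{(4\pi)^{|V_0|/2}}\prod_{e\in\tilde E}\sqrt{\frac\pi{\kappa_ey_e}}\prod_{i\in V_1}\sqrt{\frac{y_i}\pi}\notag\\
&=(8\pi)^{(1-|V_0|)/2}\sqrt{y_{i_n}}\,\rho(y)I(y).\label{stirling}
\end{align}

As $\dive(\al)$ is bounded, there is $y^n\in\cL_1$ within $O(1/n)$ of $\al/\sum_E\al_e$. For $x\in\cL_1$ write $x=y^n+z/\sqrt n$ with $z\in\cL_0$. We have
\begin{equation}\label{kl}
\log\frac{\eta_\al(x)}{\eta_\al(\al)}=-\frac12\sum_{i\in V}\al_i\,\mathrm{KL}\big(p^\al_{i,\cdot}\,\big|\,p^x_{i,\cdot}\big).
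\end{equation}
For fixed $z$ we have $\sqrt n\,(p^x_{i,j}/p^\al_{i,j}-1)\to z_{i,j}/y_{i,j}-z_i/y_i$, so \eqref{kl} tends to $-Q(z)/2$. By Pinsker's inequality, \eqref{kl} is at most $-cn|p^x-p^\al|^2$. The map $p^x\mapsto x$ is Lipschitz on compact sets, because the invariant probability is a smooth function of an irreducible kernel. Hence \eqref{kl} is at most $c'-c|z|^2$ on the support of $\varphi$. By dominated convergence,
\[
\int\varphi(x)\sqrt{x_{i_n}}\,\eta_\al(x)\rho(x)\,dx=n^{-\nu/2}\eta_\al(\al)\big(\varphi(y)\sqrt{y_{i_n}}\,\rho(y)I(y)+o(1)\big).
\]
Together with \eqref{stirling}, this is the claim.
\end{proof}

\section{Proof of Theorem \ref{eval}}\label{s:eval}
In this section and the next, $y$ is fixed, $p=p^y$ and $\bE=\bE^y_{i_0}$.

\subsection{The series}
For $u\in(0,1]$ let $\psi_u(x)=u^x/x=\int_0^ut^{x-1}dt$. This function is decreasing, with $\psi_u(x)\le1/x$ and $|\psi_u'(x)|\le1/x^2$. For $z\in\mathbb C$ put
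\[
\Lambda(u,z)=\prod_{n\ge1}\big(1-z\,d_{X_n}\psi_u(\al_{X_n}(n))\big),
\]
so that $\Lambda(1,1)=\Lambda$. The $m$-th factor of the pair $[i]$ is $1-z(\eps^i_mb_m^++b^-_m)$, where
\[
b^\pm_m=\tfrac12d_i\big(\psi_u(s_i+m+d_i)\pm\psi_u(s_i+m-d_i)\big).
\]
Uniformly in $u$, the sequence $b^+$ is monotone and $O(1/(m+1))$, and $b^-_m=O((m+1)^{-2})$. So the product converges a.s. The inequality $|1-w|^2\le\exp(-2\re w+|w|^2)$, Lemma~\ref{mom} and H\"older's inequality give
\begin{equation}\label{entire}
\bE|\Lambda(u,z)|^2\le c\,\ee^{c|z|^2},
\end{equation}
uniformly in $u$ and locally uniformly in $(y,\al)$.

The series $\sum_m\eps^i_m/(s_i+m\pm d_i)$ converge a.s. By Abel's theorem, $\sum_m\eps^i_mb_m^+$ is then continuous at $u=1$. Once the exponentials of these sums are factored out of $\Lambda(u,z)$, the remaining product converges absolutely and uniformly in $u$. Hence $\Lambda(u,z)\to\Lambda(1,z)$ a.s.\ as $u\uparrow1$, and in $L^1$ by \eqref{entire}.

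For $u<1$, the sum $\sum_n|d_{X_n}|\psi_u(\al_{X_n}(n))$ is bounded by a constant. So $\bE\Lambda(u,z)$ is entire, and we may expand the product under the expectation. If $X_n=i\notin V_0$, then $\psi_u(\al_i(n))=\int_0^ut^{a_i-2+m_i(n)}dt$ by \eqref{update}. For $0=n_0<n_1<\dots<n_r$,
\[
\prod_{l=1}^rt_l^{m_{i_l}(n_l)}=\prod_{l=1}^r\ \prod_{n_{l-1}<k\le n_l}\tau_l(X_k).
\]
Since $G_l=\sum_{k\ge1}(p\tau_l)^k$, the Markov property shows that the coefficient of $(-z)^r$ in $\bE\Lambda(u,z)$ is the integral over $(0,u)^r$ in the statement. By Vitali's theorem, $\bE\Lambda(u,\cdot)\to\bE\Lambda(1,\cdot)$ locally uniformly, so these coefficients converge. Cauchy's estimate on $|z|=\sqrt r$ and \eqref{entire} give the bound on $H_r$. Taking $z=1$ proves (i).

\subsection{The closed formula}
\begin{lemma}\label{rec}
We have $\Phi(s,d,q)\to1$ as $s\to\infty$, and
\[
(s+d)\,\Phi(s,d,q)=s\big[(1-q)\,\Phi(s+1,d,q)+q\,\Phi(s+1,-d,q)\big].
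\]
\end{lemma}
\begin{proof}
Let $z=1-1/(2q)$ and $F(d;c)={}_2F_1(d,1-d;c;z)$. Put $b=\max(d,1-d)>0$. For $c>b$, Euler's integral says that $F(d;c)$ is the mean of $(1-zW)^{b-1}$, where $W$ has law $\mathrm{Beta}(b,c-b)$. This tends to $1$ as $c\to\infty$, and so does the Gamma factor of $\Phi$.

The recurrence is the case $c=s+1$ of
\begin{equation}\label{contig}
2c(1-z)F(d;c)=(1-2z)(c-d)F(d;c+1)+(c+d)F(-d;c+1).
\end{equation}
It suffices to check \eqref{contig} as a power series in $z$, for $d\notin\mathbb Z$. Let $f_k$ be the coefficients of $F(d;c+1)$. Those of $cF(d;c)$ are $(c+k)f_k$, and those of $F(-d;c+1)$ are $\frac{d+k}{d-k}f_k$. The constant terms in \eqref{contig} agree. For $k\ge1$ the identity reduces to $k(c+k)f_k=(k-1+d)(k-d)f_{k-1}$, which is the recursion defining $f_k$.
\end{proof}

For $b\in V_1$, let $\theta_b$ be the value of $\chi_b$ at the first visit to $[b]$ at a time $n\ge0$. Let $h_b(x)=\bE^y_x[\theta_b]$. Then
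\begin{equation}\label{poisson}
(\Id-p)h_b=2q_b\chi_b .
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{link}
Let $i\ne j$ be in $V_1$. If they are not linked, then $h_j(i)=h_j(i^*)$ for all $y$. If they are linked, then $h_j(i)\ne h_j(i^*)$ for almost every $y$.
\end{lemma}

Let $U$ be as in Theorem~\ref{eval}(ii). For $B\subseteq U$ set $M_B(x)=\bE^y_x\prod_{b\in B}\theta_b$. This function is harmonic outside $B\cup B^*$, and for $b\in B$ it equals $\chi_bM_{B\setminus b}$ on $[b]$.

\begin{lemma}\label{indep}
If $b\in B\subseteq U$, then $pM_B=(1-2q_b)M_B$ on $[b]$.
\end{lemma}
\begin{proof}
Let $A_{b,b'}=h_{b'}(b)$ for $b\neq b'$, and $A_{b,b}=0$. Define
\[
\tilde M_B(x)=(-1)^{|B|}\det\begin{pmatrix}1&(h_{b'}(x))_{b'\in B}\\ \one&(A_{b,b'})_{b,b'\in B}\end{pmatrix}=\lambda+\sum_{b\in B}\lambda_bh_b(x),
\]
where the last expression is the expansion along the first row. Let $x\in[b]$. By Lemma~\ref{link}, the first row is row $b$ plus $\chi_b(x)$ times the $b$-th unit vector. Hence $\tilde M_B(x)=\chi_b(x)\lambda_b$. To compute $\lambda_b$, replace the first row by that unit vector and exchange it with row $b$. This gives $\lambda_b=\tilde M_{B\setminus b}(x)$.

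By induction on $|B|$, the functions $\tilde M_B$ and $M_B$ agree on $B\cup B^*$. Both are harmonic elsewhere, so they are equal. By \eqref{poisson}, $(\Id-p)M_B=2q_b\lambda_b\chi_b=2q_bM_B$ on $[b]$.
\end{proof}

Let $\Theta_s(x)=\bE^y_x\prod_{b\in U}\Phi(s_b,\theta_bd_b,q_b)$. This function is harmonic outside $U\cup U^*$. Each factor is an affine function of $\theta_b$, so $\Theta_s$ is a linear combination of the $M_B$. Let $x\in[b]$ with $b\in U$, and $\eps=\chi_b(x)$. By Lemma~\ref{indep}, $p\Theta_s(x)$ is obtained from $\Theta_s(x)$ by replacing the factor $\Phi(s_b,\eps d_b,q_b)$ with
\[
(1-q_b)\,\Phi(s_b,\eps d_b,q_b)+q_b\,\Phi(s_b,-\eps d_b,q_b).
\]
Lemma~\ref{rec} and \eqref{update} now show that $\Lambda_{n-1}\Theta_{s(n-1)}(X_n)$, $n\ge1$, is a martingale under $\bP^y_{i_0}$. It tends to $\Lambda$ and is dominated by $c\sup_n\Lambda_n$. Therefore $H^\al_{i_0}(y)=\bE\,\Theta_s(X_1)$, which is (ii).\qed

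\section{Proof of Theorem \ref{nogo}}
Write $v=v^\sigma$ and $H(\al)=H^\al_{i_0}(y)$. The numbers $\kappa_ev_e$ and $\kappa_iv_i$ are integers, so $\zeta^{\al+v}_{i_0}(y)/\zeta^\al_{i_0}(y)$ is a positive rational function of $\al$. We may therefore drop $\zeta$ from the definition of a contiguity relation.

For (i), let $r=2^{|U|}$. By Theorem~\ref{eval}(ii) and Lemma~\ref{rec}, the $r+1$ functions $H(\al+kv)$, $0\le k\le r$, are linear combinations of the $r$ products $\prod_b\Phi(s_b+rv_b,\pm d_b,q_b)$, with coefficients rational in $\al$. So they are linearly dependent over the rational functions.

For (ii), we show that a scaling limit of $\log H$ contains a logarithm, and that this excludes a recurrence. Put $\ell(\beta)=\beta_iy_j-\beta_jy_i$ for $\beta\in\cL$. We have $v_i>0$, the ratio $y_i/y_j$ is not constant, and there are countably many $\sigma$. So, by Lemma~\ref{link}, almost every $y$ satisfies
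\begin{equation}\label{generic}
h_j(i)\ne h_j(i^*)\quad\text{and}\quad \ell(v^\sigma)\neq0\ \text{ for all $\sigma$ through $i$}.
\end{equation}
Fix such a $y$, and suppose that a relation exists.

We may assume that $U=\{i,j\}$. Indeed, $\cW_U$ is a nonempty open subset of an affine space, on which the $d_b$, $b\in U$, are part of a coordinate system. To remove $b$ from $U$, divide the $R_k$ by their largest common power of $d_b$, and let $d_b\to0$ using Proposition~\ref{prod}.

As $T$ is onto, there are $\al^0,w^i,w^j\in\cH$ with $\dive(\al^0)=\delta_{i_0^*}-\delta_{i_0}$ and $\dive(w^b)=2\chi_b$. For positive $\beta\in\cL$ and $t=(t_i,t_j)\in\R^2$, let
\[
\al^n=\al^0+n\beta+\sqrt n\,(t_iw^i+t_jw^j).
\]
For large $n$ we have $\al^n\in\cW_U$, with $d_b=\sqrt n\,t_b$ and $s_b=n\beta_b+O(\sqrt n)$ for $b\in U$. Let $\Delta H(\al)=H(\al+v)-H(\al)$, and let $\partial_v$ be the derivative in $\beta$ in the direction $v$.

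\begin{lemma}\label{scaling}
There are constants $c_i,c_j$ and $\lambda\neq0$ such that, for every $k\ge0$, we have $n^k\Delta^kH(\al^n)\to\partial_v^k\,\ee^{S}$, where
\[
S(\beta,t)=\frac{c_it_i^2}{\beta_i}+\frac{c_jt_j^2}{\beta_j}+\lambda\,t_it_j\,\frac{L(\beta)}{\ell(\beta)},\qquad L(\beta)=\log\frac{\beta_iy_j}{\beta_jy_i},
\]
and $L/\ell$ is extended by continuity.
\end{lemma}
\begin{proof}
\emph{A uniform bound.} Replace $\beta$ by $\beta+zv$, with $z$ in a small complex disc around $0$. This changes $s_b$ into $s_b+nzv_b$, whose real part is at least $cn$. For large $n$ the infinite product in \eqref{Lam} is a.s.\ holomorphic in $z$, and
\begin{equation}\label{logLam}
\log\Lambda=\sum_{b\in U}\Big(-\sum_{m\ge0}\frac{\eps^b_md_b}{s_b+m}+\frac{d_b^2}{2s_b}\Big)+O(n^{-1/2}).
\end{equation}
The sequences $\re(d_b/(s_b+m))$ are bounded in the norm of Lemma~\ref{mom}. So $\bE|\Lambda|^2$ is bounded uniformly in $n$ and $z$, and the functions $z\mapsto\bE\Lambda$ are holomorphic and uniformly bounded. By Vitali's theorem, convergence for real $z$ implies locally uniform convergence of all derivatives. It thus suffices to treat $k=0$. By the same bound, it is enough to find the limit in law of \eqref{logLam}.

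\emph{The Gaussian limit.} Let $g_b=h_b/(2q_b)$ and $\xi^b_{l+1}=g_b(X_{l+1})-pg_b(X_l)$. By \eqref{poisson}, $\chi_b(X_l)=\xi^b_{l+1}+g_b(X_l)-g_b(X_{l+1})$. Summation by parts gives
\[
Z_b:=\sum_{m\ge0}\frac{\sqrt n\,\eps^b_m}{s_b+m}=\sum_{l\ge1}\frac{\sqrt n\,\xi^b_{l+1}}{s_b+m_b(l-1)}+O(n^{-1/2}).
\]
The last series is a martingale with increments $O(n^{-1/2})$. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2((y_x)_{x\in V})$. By the ergodic theorem, $m_b(l)/l\to2y_b$, and the Ces\`aro means of $\bE[\xi^b_{l+1}\xi^{b'}_{l+1}\mid X_l]$ tend to
\[
\Sigma_{b,b'}=\langle g_b,g_{b'}\rangle-\langle pg_b,pg_{b'}\rangle=\langle g_b,\chi_{b'}\rangle+\langle\chi_b,g_{b'}\rangle-\langle\chi_b,\chi_{b'}\rangle .
\]
In particular $(s_b+m_b(l-1))/(n\beta_b+2y_bl)\to1$ a.s., uniformly in $l$. After another summation by parts, the total predictable covariations of the martingales converge a.s.\ to
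\[
\Sigma_{b,b'}\int_0^\infty\frac{dx}{(\beta_b+2y_bx)(\beta_{b'}+2y_{b'}x)}.
\]
By the martingale central limit theorem \cite[Chapter 3]{HH}, $(Z_i,Z_j)$ converges in law to a centred Gaussian vector with this covariance. The integral is $1/(2y_b\beta_b)$ if $b=b'$, and $L(\beta)/(2\ell(\beta))$ otherwise. By \eqref{logLam}, $H(\al^n)\to\ee^S$ with $\lambda=\Sigma_{i,j}/2$.

\emph{The coefficient $\lambda$.} With $J$ as in Lemma~\ref{gauss}, the operator $J(\Id-p)$ is self-adjoint, because $y_x=y_{x^*}$ and $y_e=y_{e^*}$. So $\langle g_i,\chi_j\rangle=-\langle g_i,J(\Id-p)g_j\rangle$ is symmetric in $i$ and $j$. Hence
\[
\Sigma_{i,j}=2\langle\chi_i,g_j\rangle=y_i\,\big(h_j(i)-h_j(i^*)\big)/q_j,
\]
which is nonzero by \eqref{generic}.
\end{proof}

Rewrite the relation as $\sum_k\tilde R_k(\al)\Delta^kH(\al)=0$, with polynomials $\tilde R_k$ not all zero on $\cW_U$. Each $n^{-k}\tilde R_k(\al^n)$ is a Laurent polynomial in $\sqrt n$ whose coefficients are polynomials in $(\beta,t)$. They are not all zero, since $(\beta,t)\mapsto\al^n$ parametrises the affine hull of $\cW_U$. Divide the relation by the highest power of $\sqrt n$ occurring in any of them, and let $n\to\infty$. Lemma~\ref{scaling} gives
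\[
\sum_k\bar R_k(\beta,t)\,\partial_v^k\,\ee^S=0,
\]
with polynomials $\bar R_k$ not all zero.

Let $\mathbb K$ be the field of rational functions of $(\beta,t)$. Then $\partial_vL\in\mathbb K$, and $\partial_vS=S_0+S_1L$ with $S_0\in\mathbb K$ and
\[
S_1=-\lambda\,t_it_j\,\ell(v)/\ell(\beta)^2\neq0.
\]
By induction, $\ee^{-S}\partial_v^k\ee^S$ is a polynomial in $L$ over $\mathbb K$ with leading term $S_1^kL^k$. So $L$ is algebraic over $\mathbb K$. But $\beta_i$ and $\beta_j$ are independent linear forms on $\cL$, and the logarithm is not an algebraic function. This contradiction proves (ii).\qed

\section{Proof of Theorem \ref{exch}}
Clearly (b) implies (a). We write $d(\cC)=\sum_{i\in\cC}d_i$. The involution permutes the series classes, and $d(\cC)=0$ holds automatically if $\cC=\cC^*$. If $\cC\ne\cC^*$, some simple cycle contains one of the two classes and avoids the other, and its mirror image does the opposite.

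\subsection{(a) implies (c)}
For a closed path $\tau$, let $\chi_i(\tau)$ and $\nu_i(\tau)$ be the difference and the sum of its numbers of visits to $i$ and to $i^*$. These depend only on the class of $i$. So does $\beta_i$ for $\beta\in\cL$, since $\beta$ is a linear combination of cycles.

Let $\beta\in\cL$ have positive integer coordinates. By Euler's theorem, some closed path $\sigma$ from $i_0$ has crossing numbers $\beta$. Let $\tau$ be any closed path from $i_0$. By (a) and Proposition~\ref{path}, the product \eqref{Lam} has the same value on the concatenations $\sigma^n\tau\sigma$ and $\sigma^n\sigma\tau$.

The visits to $[i]$ moved by this exchange have index $m=2n\beta_i+O(1)$. Those in $\tau$ are shifted by $2\beta_i$. Those in $\sigma$ are shifted by $-\nu_i(\tau)$, and their signs add up to zero. A shift of $m$ by $k$ changes $\artanh(d_i/(s_i+m))$ by $-kd_i/m^2+O(m^{-3})$. By \eqref{split}, the terms of order $n^{-2}$ give $\sum_{i\in V_1}d_i\chi_i(\tau)/\beta_i=0$. That is,
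\begin{equation}\label{swap}
\sum_\cC\frac{d(\cC)\,\chi_\cC(\tau)}{\beta_\cC}=0,
\end{equation}
where the sum has one term for each set $\{\cC,\cC^*\}$ with $\cC\ne\cC^*$. Inserting a closed path into $\sigma$ extends \eqref{swap} to all closed paths $\tau$. By homogeneity and density, it holds for all positive $\beta\in\cL$.

Reciprocals of pairwise non-proportional linear forms are linearly independent. So \eqref{swap} holds separately for each group of classes whose forms $\beta\mapsto\beta_\cC$ are proportional. These forms are in fact equal within a group, because $v^\tau_\cC=\nu_\cC(\tau)$ is always an integer and equals $1$ for some $\tau$. Thus $\sum d(\cC)\chi_\cC=0$ on each group. It remains to prove that the $\chi_\cC$ of a group are linearly independent.

Each $\chi_\cC$ is nonzero, with values $0,\pm1$ on simple cycles. If two in the same group were proportional, we would have $\chi_\cC=\pm\chi_{\cC'}$ and $\nu_\cC=\nu_{\cC'}$, and so $\cC'\in\{\cC,\cC^*\}$. It therefore suffices to show that a group has at most two members.

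Take vertices $i,j$ in two members of a group. We claim that visits to $[i]$ and $[j]$ alternate along every path. The function $w=\one_{[i]}-\one_{[j]}$ sums to zero on closed paths. So there is $g:V\to\R$ with
\[
g(x')-g(x)=\tfrac12\big(w(x)+w(x')\big)\quad\text{on each edge }(x,x').
\]
Then $g(x)+g(x^*)$ is constant, and we normalise it to be zero. Between consecutive visits to $[i]\cup[j]$, the function $g$ rises by $1$ if both are to $[i]$, falls by $1$ if both are to $[j]$, and is unchanged otherwise. In particular $|g(i)|=|g(j)|$. If this number is not zero, rename the vertices in each pair so that $g(i)=g(j)<0$. Among the visits to $[i]\cup[j]$, only $j$ can then precede $i$, and only $i$ can follow $j$. This gives $i\sim j$, which is excluded. So $g=0$ on $[i]\cup[j]$, and the claim follows.

If a group had three members, every path would visit the three corresponding pairs periodically, in one of the two cyclic orders. But a mirror image has the opposite order, and by strong connectivity a path and its mirror image are both parts of a longer path. This contradiction proves (c).

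\subsection{(c) implies (b)}
We show that $\Lambda$ is $\bP^y_{i_0}$-a.s.\ equal to a constant independent of $y$. By Theorem~\ref{main}, this gives (b) and the last sentence of Theorem~\ref{exch}.

Fix a class $\cC$. All paths from a vertex $x$ that meet $\cC$ at a positive time do so first at the same vertex, which we call $f(x)$. Indeed, suppose that two distinct vertices $j,k$ are possible. Take a shortest path from $\{j,k\}$ to $x$, say from $j$. Continuing from $x$ to $j$ yields a closed path through $j$ which avoids $k$, contradicting $j\sim k$.

So $\cC$ is visited in a deterministic cyclic order. If $\cC=\cC^*$, the signs $\eps^i_m$ with $i\in\cC$ are deterministic, and so are their factors in \eqref{Lam}.

Now let $\cC\ne\cC^*$. Some cycle contains $\cC^*$ and avoids $\cC$, so $f$ takes a single value $j_1$ on $\cC^*$. Write $\cC=\{j_1,\dots,j_r\}$ with $j_{l+1}=f(j_l)$. For $1\le l<r$, let
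\[
B_l=\{x\notin\cC:f(x)=j_{l+1}\}.
\]
This set is disjoint from $\cC\cup\cC^*$, and
\begin{equation}\label{cut}
\text{an edge has its tail in $B_l\cup\{j_l\}$ if and only if it has its head in $B_l\cup\{j_{l+1}\}$.}
\end{equation}
By \eqref{cut} and its mirror image, the visits to $\cC\cup\cC^*$ at positive times come in blocks $(j_1,\dots,j_r)$ or $(j_r^*,\dots,j_1^*)$. These may be preceded by an incomplete block, which is determined by $i_0$.

Next, $B_l$ is a union of classes. Otherwise some $x\in B_l$ has $x\sim x'$ with $x'\notin B_l\cup\cC$. Fix a simple path from $j_{l+1}$ to $j_l$; it avoids $B_l$ by \eqref{cut}. Use it to close up any passage from $j_l$ to $j_{l+1}$ through $B_l$. We see that all such passages visit $x$ equally often, and at most once. Some passage visits $x$, so all visit it exactly once. Then $x$ and $j_l$ are visited equally often by closed paths through $j_l$. By insertion the same holds for all closed paths, contradicting $x\notin\cC$. Condition (c) thus gives $\sum_{x\in B_l}d_x=0$.

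Consider the $m$-th complete block, and let $n$ be the time at which it ends. The numbers $\hat s_l=s_{j_l}(n)-1$ are deterministic, and the block contributes $\prod_l\hat s_l/(\hat s_l\pm d_{j_l})$ to $\Lambda$, according to its direction. Since $X_n\in\{j_r,j_1^*\}$, we have $\dive(\al(n))=2d$ on $B_l$. Summing $\al_e(n)$ over the edges in \eqref{cut} therefore gives $\al_{j_l}(n)=\al_{j_{l+1}^*}(n)$. By \eqref{asd}, this means that
\[
\hat s_l+d_{j_l}=\hat s_{l+1}-d_{j_{l+1}}\qquad(1\le l<r).
\]
Adding these equations and using $d(\cC)=0$, we also get $\hat s_r+d_{j_r}=\hat s_1-d_{j_1}$. Hence $\prod_l(\hat s_l+d_{j_l})=\prod_l(\hat s_l-d_{j_l})$. The contribution of the block does not depend on its direction, and so $\Lambda$ is deterministic.\qed

\section{Appendix: proof of Lemma \ref{link}}
If $i$ and $j$ are not linked, Menger's theorem gives a vertex $k$ lying on every path from $[i]$ to $[j]$. By the strong Markov property, $h_j(i)=h_j(k)=h_j(i^*)$.

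Suppose that they are linked. Since $h_j(i)-h_j(i^*)$ is rational in $y$, we need only one $y$ at which it is nonzero. Consider the $V\times V$ matrices $K$ with $K_{x,x'}=K_{x'^*,x^*}$ which vanish outside $E$ and the diagonal. Let $\mu(K)$ be the minor with rows $V\setminus[j]$ and columns $V\setminus[i]$.

We first show that $\mu$ is a nonzero polynomial. Up to sign, it is the same minor of the symmetric matrix $(K_{x^*,x'})$. A term in the expansion of that minor is a bijection from $V\setminus[j]$ to $V\setminus[i]$, which splits into cycles and two paths from $[i]$ to $[j]$. Its monomial determines it up to reversal of cycles, and reversal does not change the sign. So no terms cancel. The two disjoint paths in $\cG$, taken simple and completed by diagonal entries of $K$, give a nonzero term.

Choose $K$ with $\mu(K)\ne0$, with negative entries on the edges which are not loops, and with a positive, strictly dominant diagonal. By the Perron--Frobenius theorem, its eigenvalue of least real part is real, has a positive eigenvector $z$, and is at most $K_{j,j}$. This eigenvalue is positive. Lower $K_{j,j}=K_{j^*,j^*}$ until it vanishes, so that $Kz=0$ for the corresponding eigenvector. This does not change $\mu(K)$.

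The matrix $\hat K_{x,x'}=z_{x^*}K_{x,x'}z_{x'}$ has the same symmetry, has zero row sums, and satisfies $\mu(\hat K)\ne0$. Set $y_{x,x'}=-\hat K_{x,x'}$ for $x\ne x'$, and $y_e=1$ on loops. As $\hat K_{x,x}=\hat K_{x^*,x^*}$, we have $\dive(y)=0$. After normalisation $y\in\cL_1$, and $\hat K$ is proportional to $\mathrm{diag}(y_x)(\Id-p^y)$.

If $h_j(i)=h_j(i^*)$ held for this $y$, the nonzero function $h_j-h_j(i)$ would vanish on $[i]$ and be harmonic outside $[j]$. This would give $\mu(\hat K)=0$, a contradiction.\qed

\begin{thebibliography}{99}\footnotesize
\bibitem{B} S. Bacallado, \emph{Bayesian analysis of variable-order, reversible Markov chains}, Ann. Statist. 39 (2011), 838--864.
\bibitem{BST} S. Bacallado, C. Sabot and P. Tarr\`es, \emph{The $\star$-Edge-Reinforced Random Walk}, arXiv:2102.08984.
\bibitem{CT} A. Collevecchio and P. Tarr\`es, \emph{Once-reinforced and self-interacting random walks beyond exchangeability}, arXiv:2509.04318.
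\bibitem{CD} D. Coppersmith and P. Diaconis, \emph{Random walks with reinforcement}, unpublished manuscript, 1986.
\bibitem{DF} P. Diaconis and D. Freedman, \emph{De Finetti's theorem for Markov chains}, Ann. Probab. 8 (1980), 115--130.
\bibitem{DR} P. Diaconis and S. W. W. Rolles, \emph{Bayesian analysis for reversible Markov chains}, Ann. Statist. 34 (2006), 1270--1292.
\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
\bibitem{KR} M. S. Keane and S. W. W. Rolles, \emph{Edge-reinforced random walk on finite graphs}, in Infinite Dimensional Stochastic Analysis, R. Neth. Acad. Arts Sci., 2000, 217--234.
\bibitem{MMT} S.-J. Matsubara-Heo, S. Mizera and S. Telen, \emph{Four lectures on Euler integrals}, arXiv:2306.13578.
\bibitem{S} C. Sabot, \emph{Random Dirichlet environment viewed from the particle in dimension $d\ge3$}, Ann. Probab. 41 (2013), 722--743.
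\bibitem{ST1} C. Sabot and P. Tarr\`es, \emph{The $\star$-Vertex-Reinforced Jump Process}, arXiv:2102.08988.
\bibitem{ST2} C. Sabot and P. Tarr\`es, \emph{The $\star$-Vertex Reinforced Jump Process II: random Schr\"odinger representation}, arXiv:2401.02782.
\end{thebibliography}
\end{document}
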